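\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Q}[thm]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\G{\mathcal{G}}
\def\s{\mathrm{s}}
\def\r{\mathrm{r}}
\def\d{\,\mathrm{d}}
\def\supp{\operatorname{supp}}
\def\iso{\mathrm{Iso}}
\def\fix{\mathrm{Fix}}

\begin{document}

\title[Canonical tracial states and essential freeness]
{Canonical tracial states and essential freeness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: \'etale groupoids, tracial states, essential freeness,
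fixed point trace.}

\begin{abstract}
Let $\G$ be a locally compact Hausdorff \'etale groupoid with an invariant
probability Radon measure on its unit space. Li and Zhang characterised
essential freeness of $\G$ through the tracial states on its
$C^*$-completions. We give a short, self-contained proof of their theorem in
full generality. One direction comes from a trace inequality, proved with a
single partition of unity. The other comes from integrating the diagonal of a
matrix indexed by the units.
\end{abstract}

\maketitle

\section{Introduction}

Tracial states are part of the invariant used to classify simple nuclear
$C^*$-algebras, so for a crossed product it matters whether they can be read
off from the invariant measures of the action. Kawamura, Takemoto and Tomiyama
\cite[Theorem~2.7]{KTT90} proved that, for an action of a discrete group on a
compact space, an invariant probability measure has only one tracial extension
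to the maximal crossed product exactly when the action is essentially free for
that measure.

For second-countable \'etale groupoids, the analogous statement follows from
work of Neshveyev \cite{Nes13} and Neshveyev--Stammeier
\cite[Corollary~2.4]{NS22}, which rests on Renault's disintegration theorem.
Li and Zhang \cite{LZ} removed the countability assumption in the Hausdorff
case and allowed arbitrary completions $C^*_\nu(\G)$ above the reduced one.
More recently, Miller and Scarparo \cite{MS26} gave a direct treatment that
covers non-Hausdorff groupoids and infinite measures, and Neshveyev
\cite{Nes26} reached general \'etale groupoids through a new version of the
disintegration theorem. These arguments either represent a trace by
measure-theoretic data or go through several rounds of cutting off. This
suggests the following:

\begin{Q}
Can the link between essential freeness and tracial states be seen by a direct
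computation in the convolution algebra?
\end{Q}

We answer this by reproving the main theorem of \cite{LZ}. Here a tracial state
is \emph{canonical} if it factors through the conditional expectation onto the
functions on the unit space, and $\tau^\fix_\mu$ is the \emph{fixed point
trace} (see Definition~\ref{defn:fix}).

\begin{introthm}[{\cite{LZ}; Theorem~\ref{thm:main}}]\label{thm:A}
For a locally compact Hausdorff \'etale groupoid $\G$ and an invariant
probability Radon measure $\mu$ on its unit space, these conditions are
equivalent:
\begin{enumerate}
\item $\G$ is essentially free with respect to $\mu$;
\item for every $C^*$-norm $\|\cdot\|_\nu\geq\|\cdot\|_r$ on $C_c(\G)$, all
tracial states on $C^*_\nu(\G)$ with associated measure $\mu$ are canonical,
and $\tau^\fix_\mu$ extends to a tracial state on $C^*_\nu(\G)$;
\item the two assertions in (2) hold for at least one such norm;
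\item all tracial states on $C^*(\G)$ with associated measure $\mu$ are
canonical.
\end{enumerate}
\end{introthm}

The main simplification is the following inequality, which needs no freeness
assumption.

\begin{introprop}[Proposition~\ref{prop:estimate}]\label{prop:B}
A tracial state $\tau$ on $C^*_\nu(\G)$ with associated measure $\mu$ satisfies
\[
|\tau(f)|\leq\|f\|_\nu\cdot\mu\big(\s(\supp f\cap\iso(\G))\big)
\qquad\text{for all } f\in C_c(\G).
\]
\end{introprop}

The closest earlier arguments are \cite[Proposition~3.4]{LZ} and
\cite[Lemmas~4.1, 4.2 and Theorem~4.3]{MS26}. Both reduce to a bisection and
prove separately that traces vanish away from the isotropy. The first then cuts
off and factorises $f$. The second, following \cite{KTT90}, represents the
trace on the bisection by a complex measure and uses a lemma on absolute
continuity. The proof of Proposition~\ref{prop:B} has none of these steps. It
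compresses $f$ by a partition of unity on the unit space, which is a classical
device for principal groupoids (see, \emph{e.g.}, \cite[Lemma~2.24]{Tho10}).
We allow one exceptional member of the partition to cover all the fixed points,
and only this member contributes to $\tau(f)$.

For the converse, we obtain $\tau^\fix_\mu$ from the representation of $\G$ on
$\ell^2$ of its unit space. This representation is standard: it is the sum,
over the orbits, of the representations induced from the trivial characters of
the isotropy groups. The resulting formula for the trace is also known (see
\cite{Nes13}, \cite[Equation~(2.3)]{NS22} and \cite[Lemma~4.2]{LZ}), and we
claim no novelty for either. Starting from the representation makes
well-definedness, positivity and boundedness automatic, and turns the trace
identity into one line of matrix multiplication. This replaces the five lemmas
and the GNS construction leading to \cite[Corollary~3.13]{LZ}.

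\section{Preliminaries}

This section only fixes notation and recalls textbook facts, for which see
\cite{Ren80}.

\subsection{Basic notions for groupoids}
We write $\s,\r$ for the source and range maps, $X:=\G^{(0)}$ for the unit
space, $\G_x:=\s^{-1}(x)$, $\G^x:=\r^{-1}(x)$ and
$\iso(\G):=\{\gamma:\r(\gamma)=\s(\gamma)\}$.

\medskip
\noindent\textbf{Convention: $\G$ is locally compact, Hausdorff and \'etale. No
countability is assumed.}
\medskip

Thus $X$ is clopen in $\G$, and the pre-compact open bisections form a basis
for the topology. The spaces $C_c(B)$, for $B$ such a bisection, span
$C_c(\G)$. Each $B$ gives a homeomorphism
$\alpha_B:=\r\circ(\s|_B)^{-1}:\s(B)\to\r(B)$, whose set of fixed points
$\fix(\alpha_B)=\s(B\cap\iso(\G))$ is closed in $\s(B)$ and hence Borel. For
$f\in C_c(B)$ we put $f_B:=f\circ(\s|_B)^{-1}\in C_c(\s(B))$.

\subsection{Groupoid $C^*$-algebras}
The $*$-algebra $C_c(\G)$ has the operations
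$(f*g)(\gamma)=\sum_{\beta\beta'=\gamma}f(\beta)g(\beta')$ and
$f^*(\gamma)=\overline{f(\gamma^{-1})}$. For $h\in C_c(X)$ they give
\begin{equation}\label{EQ:module}
(h*f)(\gamma)=h(\r(\gamma))f(\gamma),\qquad
(f*h)(\gamma)=f(\gamma)h(\s(\gamma)).
\end{equation}
Let $\|f\|_I$ be the supremum of the $\ell^1$-norms of $f$ on the fibres $\G_x$
and $\G^x$. The maximal $C^*$-algebra $C^*(\G)$ is the completion of $C_c(\G)$
in the norm $\|f\|_{\max}:=\sup_\pi\|\pi(f)\|$, where $\pi$ runs over the
$\|\cdot\|_I$-bounded $*$-representations. This norm dominates the reduced norm
$\|\cdot\|_r$. For any $C^*$-norm $\|\cdot\|_\nu\geq\|\cdot\|_r$, the
completion is denoted by $C^*_\nu(\G)$. Restriction of functions to $X$ extends
to a conditional expectation $E:C^*_\nu(\G)\to C_0(X)$.

\subsection{Tracial states}
A probability Radon measure $\mu$ on $X$ is inner and outer regular on all
Borel sets. It is \emph{invariant} if $\alpha_B$ carries $\mu|_{\s(B)}$ to
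$\mu|_{\r(B)}$ for each open bisection $B$. It defines a state
$\tau_\mu(a):=\int_XE(a)\d\mu$ on $C^*_\nu(\G)$. A tracial state $\tau$ on
$C^*_\nu(\G)$ has \emph{associated measure} $\mu$ if $\tau(h)=\int_Xh\d\mu$ for
all $h\in C_c(X)$.

\section{Canonical tracial states and essential freeness}

Fix an invariant probability Radon measure $\mu$ on $X$.

\begin{defn}
A tracial state $\tau$ on $C^*_\nu(\G)$ with associated measure $\mu$ is
\emph{canonical} if $\tau=\tau_\mu$. Since
$C_c(\G)=C_c(X)\oplus C_c(\G\setminus X)$, this means that $\tau$ vanishes on
$C_c(\G\setminus X)$.
\end{defn}

\begin{defn}
The groupoid $\G$ is \emph{essentially free with respect to $\mu$} if
$\fix(\alpha_B)$ is $\mu$-null whenever $B\subseteq\G\setminus X$ is a
pre-compact open bisection.
\end{defn}

We begin with the trace inequality.

\begin{prop}\label{prop:estimate}
Let $\tau$ be a tracial state on $C^*_\nu(\G)$ with associated measure $\mu$.
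For $f\in C_c(\G)$, put $K:=\supp f$ and $F:=\s(K\cap\iso(\G))$. Then
\[
|\tau(f)|\leq\|f\|_\nu\cdot\mu(F).
\]
In particular, $\tau$ is canonical if $\G$ is essentially free with respect to
$\mu$.
\end{prop}

\begin{proof}
Let $U_0\subseteq X$ be an open set containing $F$. If $x\notin F$, then
$(x,x)$ lies outside the compact set $(\r,\s)(K)\subseteq X\times X$, so $x$
has an open neighbourhood $U$ such that no element of $K$ has both its source
and its range in $U$. Cover $\s(K)$ by $U_0$ and finitely many such sets
$U_1,\dotsc,U_n$. Taking square roots of a partition of unity, we get
$h_i\in C_c(U_i)$ with $0\leq h_i\leq1$ and $\sum_{i=0}^nh_i^2=1$ on $\s(K)$.
By \eqref{EQ:module}, we have $f=\sum_{i=0}^nf*h_i^2$, and $h_i*f*h_i=0$ for
$i\geq1$. As $\tau$ is tracial,
\[
|\tau(f)|=\Big|\sum_{i=0}^n\tau(h_i*f*h_i)\Big|=|\tau(h_0*f*h_0)|
\leq\|f\|_\nu\,\tau(h_0^2)\leq\|f\|_\nu\,\mu(U_0).
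\]
The first inequality holds because the positive functional
$a\mapsto\tau(h_0ah_0)$ has norm $\tau(h_0^2)$. Taking the infimum over $U_0$
gives the estimate.

If $f\in C_c(\G\setminus X)$, then finitely many pre-compact open bisections
$B_j\subseteq\G\setminus X$ cover $K$, and $F\subseteq\bigcup_j\fix(\alpha_{B_j})$.
So essential freeness gives $\mu(F)=0$, and hence $\tau(f)=0$.
\end{proof}

We turn to the trace that detects the failure of essential freeness.

\begin{defn}[\cite{LZ}]\label{defn:fix}
The \emph{fixed point trace} is the linear functional $\tau^\fix_\mu$ on
$C_c(\G)$ such that
\begin{equation}\label{EQ:fix}
\tau^\fix_\mu(f)=\int_{\fix(\alpha_B)}f_B\d\mu
\end{equation}
for every pre-compact open bisection $B$ and every $f\in C_c(B)$.
\end{defn}

There is at most one such functional, since these $f$ span $C_c(\G)$. Its
existence is part of the next statement.

\begin{prop}\label{prop:fix}
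There is a tracial state $\varphi$ on $C^*(\G)$, with associated measure $\mu$,
whose restriction to $C_c(\G)$ is $\tau^\fix_\mu$.
\end{prop}

\begin{proof}
For $f\in C_c(\G)$, consider the matrix
\[
\pi(f)_{x,y}:=\sum_{\gamma\in\G^x\cap\G_y}f(\gamma)\qquad(x,y\in X).
\]
Its rows and columns have $\ell^1$-norm at most $\|f\|_I$, so by Schur's test
it is an operator of norm at most $\|f\|_I$ on $\ell^2(X)$. Inverting $\gamma$
shows that $\pi(f^*)=\pi(f)^*$. Also $\pi(f*g)=\pi(f)\pi(g)$, since on both
sides the $(x,y)$-entry is the sum of $f(\beta)g(\beta')$ over the composable
pairs with $\r(\beta)=x$ and $\s(\beta')=y$. So $\pi$ extends to a
representation of $C^*(\G)$, and its diagonal $D(a)(x):=\pi(a)_{x,x}$ is a
positive contraction $D:C^*(\G)\to\ell^\infty(X)$.

Let $B$ be a pre-compact open bisection and $f\in C_c(B)$. Then $\pi(f)$ has
the entry $f_B(x)$ at $(\alpha_B(x),x)$ for $x\in\s(B)$, and zeros elsewhere.
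Thus $D(f)$ equals $f_B$ on $\fix(\alpha_B)$ and vanishes off this set, so it
is Borel. Passing to sums and uniform limits, every $D(a)$ is Borel. Hence
\[
\varphi(a):=\int_XD(a)\d\mu
\]
is a positive contractive functional on $C^*(\G)$ satisfying \eqref{EQ:fix}.
As $D(h)=h$ for $h\in C_c(X)$, it is a state and restricts to $\mu$.

Finally, take $f$ as above and $a\in C^*(\G)$. The function $D(af)$ vanishes
off $\s(B)$, the function $D(fa)$ vanishes off $\r(B)$, and matrix
multiplication gives
\[
D(af)(x)=\pi(a)_{x,\alpha_B(x)}\,f_B(x)=D(fa)(\alpha_B(x))
\qquad(x\in\s(B)).
\]
Since $\mu$ is invariant, $\varphi(af)=\varphi(fa)$. Such $f$ span a dense
subspace of $C^*(\G)$, so $\varphi$ is tracial.
\end{proof}

The two propositions now give Theorem~\ref{thm:A}.

\begin{thm}\label{thm:main}
These conditions are equivalent:
\begin{enumerate}
\item $\G$ is essentially free with respect to $\mu$;
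\item for every $C^*$-norm $\|\cdot\|_\nu\geq\|\cdot\|_r$ on $C_c(\G)$, all
tracial states on $C^*_\nu(\G)$ with associated measure $\mu$ are canonical,
and $\tau^\fix_\mu$ extends to a tracial state on $C^*_\nu(\G)$;
\item the two assertions in (2) hold for at least one such norm;
\item all tracial states on $C^*(\G)$ with associated measure $\mu$ are
canonical.
\end{enumerate}
\end{thm}

\begin{proof}
``(1) $\Rightarrow$ (2)'': The first assertion is
Proposition~\ref{prop:estimate}. Applied to the tracial state $\varphi$ of
Proposition~\ref{prop:fix}, it gives $\tau^\fix_\mu=\tau_\mu$ on $C_c(\G)$. So
the state $\tau_\mu$ on $C^*_\nu(\G)$ extends $\tau^\fix_\mu$, and it is
tracial by density.

``(2) $\Rightarrow$ (4)'': Take the maximal norm.

``(4) $\Rightarrow$ (3)'': Take the maximal norm and use
Proposition~\ref{prop:fix}.

``(3) $\Rightarrow$ (1)'': The extension of $\tau^\fix_\mu$ has associated
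measure $\mu$, so it is canonical. Let $B\subseteq\G\setminus X$ be a
pre-compact open bisection and $C\subseteq\fix(\alpha_B)$ be compact. Choose a
non-negative function $f\in C_c(B)$ with $f_B=1$ on $C$. Then \eqref{EQ:fix}
gives $\mu(C)\leq\tau^\fix_\mu(f)=0$. By inner regularity,
$\mu(\fix(\alpha_B))=0$.
\end{proof}

\begin{rem}
The proof of Proposition~\ref{prop:estimate} also works in the twisted,
possibly non-Hausdorff setting of \cite{MS26}. Let $f$ be a continuous section
with compact support $K$ in an open bisection, and use the compact set
$K\setminus X$ in place of $K$ when defining $F$ and $U_1,\dotsc,U_n$, still
covering $\s(K)$. For $i\geq1$, the element $h_i*f*h_i$ now lies in $C_c(X)$.
Hence any two tracial states $\tau,\tau'$ with associated measure $\mu$ satisfy
$|\tau(f)-\tau'(f)|\leq2\|f\|_{\max}\,\mu(F)$. This recovers the uniqueness in
\cite[Theorem~4.3]{MS26} for probability measures. We do not treat infinite
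measures here.
\end{rem}

\end{document}
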